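\documentclass[amsmath,amssymb,aps,prd,a4paper]{revtex4}

\begin{document}

\title{Determining the exclusive vector meson photoproduction in nuclear collisions from the diffraction cone of the proton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Color dipole predictions for coherent vector meson photoproduction in $PbPb$ collisions depend on the meson wave function and on the dipole amplitude. We prove that, for amplitudes of the IP-SAT form centered on the production point, both dependences disappear once the nucleon width $B_G$ and the $t$ distribution on the proton are given. The same expression is the optimal lower bound for all mixtures of such amplitudes. For an exponential cone of slope $B$, the suppression of the amplitude at nuclear thickness $T$ is close to $(1+2\pi B_GT)^{B_G/B}/(1+2\pi BT)$. In this class the cross section lies two to four times above the known limit of maximal shadowing. For $\rho$ production at $\sqrt{s}=5.02$ TeV and $B_G=4$ GeV$^{-2}$, we find that the excess of the dipole predictions over the ALICE data is absent when the HERA profile is imposed.
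\end{abstract}

\maketitle

\section{Introduction}

Ultraperipheral collisions (UPC) at the LHC probe nuclei at small $x$ through the coherent process $\gamma A\to VA$ \cite{upc}. Its interpretation requires a reliable estimate of the theoretical uncertainty. In Ref.~\cite{source} this estimate was obtained by combining two meson wave functions with three dipole-proton amplitudes. The resulting bands have a half-width of about 15\%, and the $\rho$ band lies above the ALICE measurement. The excess was attributed to missing shadowing or absorptive corrections, or to the Glauber treatment of the nucleus.

More elaborate calculations also rely on a particular parametrization. The Gribov-Glauber description of the $\rho$ data uses a model for the cross section fluctuations of the photon \cite{FGSZ}. Recent global analyses of proton and lead $J/\Psi$ data vary the parameters of one Color Glass Condensate model \cite{bayes}. Constraints that need no parametrization are much weaker. Unitarity limits the amount of gluon shadowing \cite{KLPS}. Frankfurt, Guzey and Strikman bounded the nuclear gluon density from below by the largest single-nucleon density, averaged over nucleon configurations (Sec.~3.4 of Ref.~\cite{FGS}). Their bound is the closest antecedent of this work.

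Our aim is to find the whole range of nuclear predictions compatible with a given proton amplitude. That the $t$ distribution on the proton measures an averaged dipole $S$ matrix was pointed out in Ref.~\cite{MSM}. We show that in eikonal models this average already determines the nuclear amplitude, and that in a wider class it gives the optimal lower bound. We then evaluate the result in closed form and compare it with the Run 2 data.

\section{Formalism}

In the equivalent photon approximation the rapidity distribution in a symmetric UPC is \cite{upc}
\begin{equation}
\frac{d\sigma}{dy}=n(\omega_+)\,\sigma_A(W_+)+n(\omega_-)\,\sigma_A(W_-),
\label{rap}
\end{equation}
where $n$ is the photon flux, $\omega_\pm=\frac12M_Ve^{\pm y}$ and $W_\pm^2=M_V\sqrt{s}\,e^{\pm y}$. As in Ref.~\cite{source}, we take the coherence length to be large and the amplitude to be imaginary. For a target $h=p,A$ we then have \cite{KMW}
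\begin{equation}
F_h(b)=\int d\mu(c)\,{\cal N}_h(c,b),\qquad
\frac{d\sigma_h}{dt}=\frac{|\tilde F_h(\Delta)|^2}{4\pi},\qquad
\sigma_h=\int d^2b\,F_h^2(b).
\label{amp}
\end{equation}
Here $\tilde F_h$ is the Fourier transform of $F_h$, $t=-\Delta^2$, and $b$ is the position conjugate to $\Delta$. The label $c=(\bm r,z)$ denotes the dipole configuration. The energy is fixed and will not be displayed. The wave functions enter only through
\begin{equation}
d\mu(c)=\frac{d^2r\,dz}{4\pi}\,(\Psi_V^*\Psi)_T,\qquad
(\Psi_V^*\Psi)_T\propto m_f^2K_0(m_fr)\phi_T-[z^2+(1-z)^2]\,m_fK_1(m_fr)\,\partial_r\phi_T ,
\end{equation}
with a positive prefactor. If the scalar function $\phi_T$ is positive and decreases with $r$, then $\mu\ge0$. This holds for the Boosted Gaussian and Light-Cone Gaussian models. It is the only property of the wave function that we assume, apart from a finite total weight $m_0=\int d\mu$. The label $c$ may also include gluons, provided that their weights are non-negative.

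For nucleons at transverse positions $s_i$ the dipole-nucleus amplitude is \cite{KT}
\begin{equation}
{\cal N}_A(c,b)=\Big\langle 1-\prod_i\big[1-{\cal N}_p(c,b-s_i)\big]\Big\rangle ,
\label{prod}
\end{equation}
where the average may be taken over any distribution of the $s_i$, correlated or not. For a Poisson distribution with the uniform density $T=T_A(b)$, Eq.~(\ref{prod}) becomes exactly the Glauber formula \cite{armesto} used in Ref.~\cite{source},
\begin{equation}
{\cal N}_A=1-\exp\Big[-\frac12\sigma_{dip}(c)\,T_A(b)\Big],\qquad
\sigma_{dip}(c)=2\int d^2s\,{\cal N}_p(c,s).
\label{glauber}
\end{equation}

We consider three nested classes of dipole-proton amplitudes. Let $u(b)=\exp(-b^2/2B_G)$.

The \emph{eikonal} class consists of
\begin{equation}
{\cal N}_p(c,b)=1-e^{-k(c)\,u(b)},
\label{eik}
\end{equation}
with an arbitrary $k(c)\ge0$. The IP-SAT model \cite{KT,ipsat} has this form, with $k\propto r^2\alpha_s\,xg$, for any gluon density and any choice of scale. In Eq.~(\ref{eik}) the profile is centered at $b=0$. This neglects the displacement $(\frac12-z)\bm r$ of the dipole center \cite{HXY}, which vanishes for a non-relativistic meson. We return to it for the $\rho$.

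The \emph{mixed} class consists of
\begin{equation}
1-{\cal N}_p(c,b)=\int P_c(dk)\,e^{-k\,u(b)},
\label{mix}
\end{equation}
where each $P_c$ is an arbitrary probability distribution on $[0,\infty)$. It includes fluctuations of the saturation scale of the nucleon. It also includes every opacity that is a positive sum of concentric Gaussians of widths at least $B_G$, with coefficients and widths that depend on $c$. Indeed, $\exp(-au^\eta)$ is of the form (\ref{mix}) for $a\ge0$ and $0<\eta\le1$ \cite{SSV}, and so is a product of such functions.

The \emph{unitary} class requires only $0\le{\cal N}_p\le1$. It includes the IIM and bCGC models, and any displacement of the dipole center.

\section{Results}

We first express the nuclear amplitude in terms of the proton one. Define the total thickness met by the dipole,
\begin{equation}
X=\sum_i u(b-s_i).
\end{equation}

\medskip\noindent
\textbf{Theorem 1.} \emph{Let ${\cal N}_p$ belong to the mixed class.}

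\emph{(i) There is a unique function $f$, analytic for ${\rm Re}\,X>0$, such that $F_p(b)=f(u(b))$.}

\emph{(ii) For any distribution of the nucleons,}
\begin{equation}
F_A(b)\ge\langle f(X)\rangle ,
\label{main}
\end{equation}
\emph{with equality in the eikonal class. Two eikonal models with the same $B_G$ and $F_p$ therefore give the same $F_A$ on every nucleus, whatever their wave functions and gluon densities.}

\emph{(iii) With the Glauber formula (\ref{glauber}),}
\begin{equation}
\langle f(X)\rangle\le F_A(b)\le m_0\Big[1-e^{-T_A(b)\tilde F_p(0)/m_0}\Big].
\label{range}
\end{equation}
\emph{For the given wave function and $F_p$, each side is attained at all $b$ by an amplitude of the mixed class. Every intermediate value of $\sigma_A$ is attained as well.}

\medskip\noindent
\emph{Proof.} Let $\nu=\int d\mu(c)\,P_c$, which is a positive measure of weight $m_0$, and set
\begin{equation}
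f(X)=\int\nu(dk)\,\big(1-e^{-kX}\big).
\label{f}
\end{equation}
This function is analytic for ${\rm Re}\,X>0$, and Eqs.~(\ref{amp}) and (\ref{mix}) give $F_p=f(u)$. Since $u(b)$ takes all values in $(0,1]$, the identity theorem proves (i).

Now fix the nucleon positions and write $u_i=u(b-s_i)$. The power $u_i/X$ is at most one, so Jensen's inequality gives
\begin{equation}
\int P_c(dk)\,e^{-ku_i}\le\Big[\int P_c(dk)\,e^{-kX}\Big]^{u_i/X}.
\end{equation}
We multiply over $i$ and use $\sum_iu_i/X=1$ to obtain
\begin{equation}
1-\prod_i\big[1-{\cal N}_p(c,b-s_i)\big]\ge\int P_c(dk)\big(1-e^{-kX}\big).
\end{equation}
This is an equality when $P_c$ is concentrated at one point. Integrating with $d\mu$ and averaging over the nucleons proves (ii).

The upper bound in (iii) is the familiar statement that fluctuations make nuclei more transparent \cite{KMS}. It is Jensen's inequality for the probability measure $\mu/m_0$, with $\int d\mu\,\sigma_{dip}=2\tilde F_p(0)$. It is attained by $P_c=\nu/m_0$ for all $c$.

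To attain the lower bound, let $M(r)$ be the $\mu$-weight of the dipoles smaller than $r$. This function is continuous, so under $\mu$ it is uniformly distributed on $(0,m_0)$. Choose $k(r)$ as the smallest $k$ with $\nu([0,k])\ge M(r)$. Then $k(r)$ is non-decreasing and has the distribution $\nu$. The eikonal amplitude built from it reproduces $F_p$ and gives equality in (\ref{main}).

Finally, a convex combination of these two amplitudes is in the mixed class and has the same $F_p$. The cross section depends continuously on the mixing coefficient, so it takes all intermediate values. $\square$

\medskip
The equality in the eikonal class does not use the sign of $\mu$, so it also holds for radially excited mesons. The extremal amplitudes can be chosen independently at each energy. Hence (\ref{range}) gives the exact range of the rapidity distribution (\ref{rap}) too.

The proton measures $f$ for $X\le1$, while a lead nucleus also probes $X>1$. Analytic continuation is unstable, but it can be replaced by bounds that use three values of the profile. Put $f_j=f(j/3)$, $d=f_3-f_2$ and $q=d/(f_2-f_1)<1$. For $B_G=4$ GeV$^{-2}$, the numbers $f_3$, $f_2$ and $f_1$ are the values of $F_p$ at $b=0$, $0.36$ and $0.59$ fm. For $X\ge1$ we have
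\begin{equation}
f_3+d\,q\,\frac{1-q^{3(X-1)}}{1-q}\le f(X)\le f_3+3d\,(X-1).
\label{three}
\end{equation}
The upper bound follows from the concavity of (\ref{f}). For the lower one, let $g(X)=Cq^{3X}$ with $\int_{2/3}^1g\,dX=d$. Then $g$ and $f'$ have equal integrals over $[\frac13,\frac23]$ and over $[\frac23,1]$, so $\ln(f'/g)$ vanishes inside each interval. This function is convex, because $f'$ is the Laplace transform of a positive measure. It is therefore non-negative for $X\ge1$, and integrating $f'\ge g$ gives the result.

As an example, values taken from $f=X^{0.8}$ give $1.68\le f(2)\le1.83$ and $2.17\le f(3)\le2.66$, compared with the exact $1.74$ and $2.41$. Errors in the profile are amplified by a finite factor. For instance, the upper bound on $f(2)$ is $4f_3-3f_2$.

Let us now specialize to the exponential cone used in the HERA fits, $d\sigma_p/dt\propto e^{Bt}$ with $B>B_G$. Then $F_p=F_0e^{-b^2/2B}$ and
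\begin{equation}
f(X)=F_0X^\kappa,\qquad \kappa=B_G/B,\qquad
\nu(dk)=\frac{F_0\,\kappa}{\Gamma(1-\kappa)}\,\frac{dk}{k^{1+\kappa}} .
\end{equation}
This measure has infinite weight at small $k$. Parts (i) and (ii) remain valid, since they need only $\int\nu(dk)\min(1,k)<\infty$. An exactly exponential cone is thus an idealization, and Eq.~(\ref{three}) controls the departures from it at $X>1$. In the eikonal class we obtain
\begin{equation}
F_A(b)=\Big\langle\Big[\sum_iF_p(b-s_i)^{B/B_G}\Big]^{B_G/B}\Big\rangle .
\label{norm}
\end{equation}
For $B\to B_G$ this is the impulse approximation. A fractional power of the thickness also appears in the geometric scaling region of small-$x$ evolution \cite{mueller}. Here the exponent is fixed by the measured slope.

\medskip\noindent
\textbf{Corollary.} \emph{Let $R=F_A/[T\tilde F_p(0)]$ be the ratio to the impulse approximation in Eq.~(\ref{glauber}), and let $\theta=2\pi B_GT$. For an exponential cone in the eikonal class,}
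\begin{equation}
\frac{1+\frac{\theta}{\theta+1/2}\big[(\theta+\frac32)^{\kappa}-1\big]}{1+2\pi BT}
\;\le\; R=\frac{\langle(1+X)^{\kappa}\rangle}{1+2\pi BT}\;\le\;
\frac{(1+2\pi B_GT)^{B_G/B}}{1+2\pi BT}.
\label{closed}
\end{equation}
\emph{The left side is a lower bound in the whole mixed class.}

\medskip\noindent
\emph{Proof.} The variables $v_i=(b-s_i)^2/2B_G$ form a Poisson process of rate $\theta$ on $(0,\infty)$, and $X=\sum_ie^{-v_i}$. Hence $X$ has mean $\theta$ and variance $\theta/2$. Its law is the generalized Dickman distribution, and we use the standard recursion for it \cite{PW}.

The smallest $v_i$, say $v_1$, is exponentially distributed with rate $\theta$. The remaining $v_i-v_1$ form an independent copy of the process. Thus $X=e^{-v_1}(1+X')$, where $X'$ is independent of $v_1$ and distributed as $X$. It follows that
\begin{equation}
\langle X^\kappa\rangle=\frac{\theta}{\theta+\kappa}\,\langle(1+X)^\kappa\rangle .
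\end{equation}
Since $T\tilde F_p(0)=2\pi BTF_0=F_0\theta/\kappa$, this gives the equality in (\ref{closed}). The upper bound follows from the concavity of $(1+X)^\kappa$.

For the lower bound write $(1+X)^\kappa=1+Xh(X)$, where $h(X)=\kappa\int_0^1(1+\tau X)^{\kappa-1}d\tau$ is convex. Jensen's inequality with the weight $X/\theta$ gives
\begin{equation}
\langle Xh(X)\rangle\ge\theta\,h\big(\langle X^2\rangle/\theta\big)=\theta\,h\big(\theta+\tfrac12\big).
\end{equation}
The last statement follows from (\ref{main}). $\square$

\medskip
The two sides of (\ref{closed}) differ by about 2\% or less in all the cases considered below. At fixed $B_G$, the ratio $R$ decreases with $B$. Consequently, mesons with steeper cones are more suppressed, and a shrinkage of the cone implies a suppression that grows with the energy.

For $B_G\to0$, Eq.~(\ref{norm}) selects the largest single-nucleon amplitude. This limit survives when the eikonal form is abandoned altogether. The inequality below is the analogue for meson production of the bound of Ref.~\cite{FGS}. What we add is its optimality for each wave function and its explicit form.

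\medskip\noindent
\textbf{Theorem 2.} \emph{In the unitary class, $F_A(b)\ge\langle\max_iF_p(b-s_i)\rangle$. Equality can be attained for any given wave function and $F_p$. With the Glauber formula (\ref{glauber}), and for $\tilde F_p\ge0$,}
\begin{equation}
F_A(b)\ge\frac{1}{\sqrt{4\pi}}\int_0^\infty d|t|\,\sqrt{\frac{d\sigma_p}{dt}}\;e^{-|t|/4\pi T_A(b)} .
\label{floor}
\end{equation}
\emph{For an exponential cone this reads $R\ge1/(1+2\pi BT)$, and it is optimal.}

\medskip\noindent
\emph{Proof.} For each $j$ we have $1-\prod_i[1-{\cal N}_p(c,b-s_i)]\ge{\cal N}_p(c,b-s_j)$. We integrate with $d\mu$, maximize over $j$ and average over the nucleons.

For equality, take ${\cal N}_p=1$ where $F_p(b)>m_0-M(r)$, and ${\cal N}_p=0$ elsewhere. Since $m_0-M(r)$ is uniformly distributed on $(0,m_0)$, these nested black regions reproduce $F_p$. On the nucleus they give exactly $\langle\max_iF_p\rangle$.

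The maximum is at least the amplitude of the nearest nucleon, with equality if $F_p$ decreases with $b$. For the Poisson distribution, the position $s$ of that nucleon relative to $b$ has the density $Te^{-\pi Ts^2}$, whose Fourier transform is $e^{-\Delta^2/4\pi T}$. Parseval's formula and Eq.~(\ref{amp}) give (\ref{floor}). $\square$

\medskip
The last bound has the form of the Schwimmer formula \cite{schwimmer}, with the slope in place of the triple-Pomeron term. Since $f$ is increasing, $f(X)\ge\max_iF_p(b-s_i)$. Theorem 1 therefore always improves on Theorem 2 within the mixed class.

We now turn to $PbPb$ collisions. We model the nucleus as a uniform sphere of radius $R_A=7.1$ fm, so that $T_A=T_0\zeta$ with $\zeta=(1-b^2/R_A^2)^{1/2}$ and $2\pi T_0=0.482$ GeV$^2$. The impulse approximation and the suppression factor $S$ are
\begin{equation}
\sigma_{IA}=150.4\,{\rm GeV}^2\times\frac{d\sigma_p}{dt}\Big|_{t=0},\qquad
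S^2\equiv\frac{\sigma_A}{\sigma_{IA}}=4\int_0^1d\zeta\,\zeta^3R^2(T_0\zeta).
\end{equation}
A real-part or skewness factor common to both targets cancels in $S$. With $a=2\pi BT_0$, Theorem 2 gives
\begin{equation}
S^2\ge\frac{4}{a^4}\Big[\frac{a^2}{2}-2a+3\ln(1+a)-\frac{a}{1+a}\Big].
\label{Sfloor}
\end{equation}
For Eq.~(\ref{closed}) we use the three-point Gauss rule for the weight $4\zeta^3$. Its nodes are $0.3633$, $0.6988$, $0.9379$ and its weights are $0.0659$, $0.4184$, $0.5157$. It reproduces (\ref{Sfloor}) to 0.3\% at the largest $a$ considered.

No parameter is fitted to nuclear data in Tab.~\ref{tab}. We take $B_G=4.0$ GeV$^{-2}$ from the IP-SAT model \cite{ipsat}, and $B_G=3.6$ GeV$^{-2}$, which is the width $\gamma_sB_{CGC}$ of $Q_s^2(b)$ in the bCGC model \cite{bcgc}. For the $\rho$ we use $B=10$ GeV$^{-2}$ and $\sigma_p=11.8\,\mu$b \cite{zeusrho,h1rho,aliceXe}. For the $\phi$ we use $B=7.3$ GeV$^{-2}$ \cite{zeusphi}. For the $J/\Psi$ we use the H1 fit $B=[4.63+0.656\ln(W/90\,{\rm GeV})]$ GeV$^{-2}$ \cite{h1psi}, which is an extrapolation above $W=305$ GeV.

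\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
Meson & $W$ (GeV) & $B$ (GeV$^{-2}$) & Unitary bound & $B_G=3.6$ GeV$^{-2}$ & $B_G=4.0$ GeV$^{-2}$ & Data\\ \hline
$\rho$   & 62  & 10   & 0.22 & 0.29 & 0.30 & 0.34 \cite{alicerho}\\
$\phi$   & 70  & 7.3  & 0.28 & 0.40 & 0.44 & $\approx0.45$ \cite{cmsphi}\\
$J/\Psi$ & 125 & 4.85 & 0.36 & 0.66 & 0.75 & 0.65 \cite{alicepsi}\\
$J/\Psi$ & 493 & 5.75 & 0.32 & 0.53 & 0.59 & $\approx0.5$ \cite{alicepsi}\\
$J/\Psi$ & 813 & 6.07 & 0.31 & 0.50 & 0.55 & $\approx0.45$ \cite{alicepsi}\\ \hline
\end{tabular}
\caption{Suppression factor $S$ for lead. The unitary bound is Eq.~(\ref{Sfloor}). The next two columns use the left side of (\ref{closed}); the right side is larger by about 0.01 or less. The data are central values, and the $\rho$ entry is normalized to our $\sigma_{IA}=17.7$ mb.}
\label{tab}
\end{table}

For $B_G=4$ GeV$^{-2}$, the cross sections $S^2\sigma_{IA}$ exceed the unitary bound by factors between 1.9 and 4.3. The formula follows the observed ordering of the three mesons and the energy trend of the $J/\Psi$.

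The comparison should not be read as a precision test. The $J/\Psi$ result is sensitive to $B/B_G$, and the ZEUS slopes \cite{zeuspsi} are smaller than those of H1. At central rapidity ALICE favors the smaller $B_G$, while ATLAS measures a larger cross section \cite{atlas}. Moreover, the correction for electromagnetic dissociation proposed in Ref.~\cite{DHL} raises the last two data points by about $\sqrt2$. They would then lie above the eikonal values, as is allowed in the mixed class.

Finally, we consider the $\rho$ excess found in Ref.~\cite{source}. With the flux $n=128.1$ \cite{aliceXe} and $B_G=4$ GeV$^{-2}$, Eq.~(\ref{closed}) gives
\begin{equation}
\frac{d\sigma}{dy}\Big|_{y=0}=0.42-0.43\ {\rm b},
\end{equation}
whereas ALICE measures $0.54\pm0.05$ b \cite{alicerho}. The unitary bound is $0.22$ b. The upper side of (\ref{range}) is $0.93$ b for the vector dominance value $m_0=e/f_\rho=0.061$. The measurement thus lies inside the range allowed by the Glauber formula.

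The absence of an excess does not depend on analytic continuation or on an exactly exponential cone. In the eikonal class, concavity gives $F_A=\langle f(X)\rangle\le f(\theta)\le\bar f(\theta)$. Here $\bar f(\theta)=f_3$ for $\frac23<\theta<1$, and $\bar f(\theta)=f_3+3d(\theta-1)$ otherwise.

Suppose that a model agrees with the exponential fit only at $b=0$ and $b=0.36$ fm. Then $f_3^2=\sigma_p/\pi B=9.65\times10^{-4}$ and $f_2/f_3=(2/3)^{0.4}=0.850$. The integral over the nucleus is elementary:
\begin{equation}
\sigma_A\le2\pi R_A^2\int_0^1d\zeta\,\zeta\,\bar f^{\,2}(1.928\,\zeta)=0.667\times2\pi R_A^2f_3^2=2.04\ {\rm mb},
\qquad\frac{d\sigma}{dy}\Big|_{y=0}\le0.52\ {\rm b}.
\end{equation}
For these inputs, no positive overlap and no gluon density can take the eikonal prediction above the central ALICE value.

The remaining deficit has the size expected from the neglected displacement of the dipole center. The following is an estimate, not a bound. Let the displacement be Gaussian and independent of $k$, with mean square $2\,\delta B$. It adds $\delta B$ to the slope and leaves $\sigma_{dip}$ unchanged, so Eq.~(\ref{closed}) applies with $B\to B-\delta B$. The value $\delta B=1$ GeV$^{-2}$, which corresponds to a root mean square displacement of $0.28$ fm, gives $0.53-0.55$ b.

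\section{Summary}

We have determined the exact range of coherent nuclear cross sections compatible with a given proton amplitude in the Glauber dipole formalism. In eikonal models of given width this range reduces to a single value, which is independent of the meson wave function and of the gluon density. For mixtures of eikonals the same value is the optimal lower bound. With unitarity alone, the optimal lower bound is that of the largest single-nucleon amplitude.

For an exponential cone the result is the closed formula (\ref{closed}). It accounts for the general pattern of the $\rho$, $\phi$ and $J/\Psi$ suppression without a fit to nuclear data. Once the HERA profile is imposed, the eikonal prediction for the $\rho$ no longer exceeds the ALICE measurement. The excess found earlier therefore does not by itself require corrections to the Glauber formula.

The uncertainty that remains in the eikonal class comes from $B_G$ and from the measured shape of the proton $t$ distribution. For light mesons the displacement of the dipole center also matters, and we have only estimated it. We have not imposed inclusive HERA data, which can only narrow the ranges found here.

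\end{document}
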